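\documentclass[a4paper,12pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\HH}{\mathbb H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}

\title{Characterizations of minimum curves and of upper contact sets of plurisubharmonic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which Jordan curves are minimum sets of strictly subharmonic functions. We enlarge the constant in the bi-H\"older criterion of S.~Dinew and \.Z.~Dinew, reaching the sharp value $\sqrt2$ in the bi-Lipschitz case. For closed Koch curves we give a necessary and sufficient condition, which holds for all angles up to $\pi/8$ and fails from $\pi/6$ on. Finally, we prove that a set is the upper non-contact set of a plurisubharmonic function if and only if it is a $G_\delta$ set of Lebesgue measure zero.
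\end{abstract}
\maketitle

\section{Introduction}

By a theorem of Harvey and Wells \cite{HW73}, the minimum set of a $\mathcal C^2$ strictly plurisubharmonic function lies locally in a totally real $\mathcal C^1$ submanifold. S.~Dinew and \.Z.~Dinew showed in \cite{DD16} that without smoothness such a set may be a fractal, even in the plane. In \cite{DD} they gave a test for a curve to be a minimum set, and applied it to the upper contact sets of viscosity theory. On both subjects we replace their one-sided results by necessary and sufficient conditions.

The test reads as follows.

\begin{theorem}[\cite{DD}, Theorem 18]\label{old1}
Suppose that a Jordan curve has a parametrization $\varphi$ with
\begin{equation}\label{biholder}
A|t-s|^{\gamma}\leq|\varphi(t)-\varphi(s)|\leq B|t-s|^{\gamma},\qquad 0<\gamma\le 1.
\end{equation}
If $2^{1-\gamma}B/A<1/\sin\big(\frac{\sqrt{17}-1}{8}\pi\big)\approx1.06237$, then the curve is a minimum set of a strictly subharmonic function.
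\end{theorem}

Its proof passes through the Ahlfors three point condition and Lesley's H\"older estimate for conformal maps \cite{Le82}. For the closed Koch curve $\Pi_\theta$ of angle $\theta$, the test is verified in \cite{DD} for $\theta$ up to about $0.00378$. We prove the following.
\begin{itemize}
\item A Jordan curve is a minimum set exactly when its two Riemann maps have bounded local Dirichlet integrals. The strictly subharmonic function is then given by a formula (Theorem \ref{criterion}).
\item The bound in Theorem \ref{old1} can be replaced by $\sqrt2\,\gamma^{1+\gamma}$. This is larger whenever Theorem \ref{old1} applies, and it is best possible for $\gamma=1$ (Corollary \ref{sqrt2}).
\item The curve $\Pi_\theta$ is a minimum set if and only if $\alpha(\theta)<2$, where $\alpha(\theta)$ is the homogeneity exponent of one explicit self-similar wedge. This holds for $\theta\le\pi/8\approx0.3927$ and fails for $\theta\ge\pi/6$ (Theorem \ref{koch}).
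\end{itemize}
The last result also disproves the dimension bound $10/9$ stated in Proposition 23 of \cite{DD}; see Remark \ref{tenninths}.

The first result rests on comparing the torsion function with the Green function. For such a comparison in Lipschitz domains see \cite[Proposition 4.1]{BFM}. Harmonic measure on the classical snowflake was studied by Kaufman and Wu \cite{KW85}, and the behavior of eigenfunctions at its vertices by Lapidus and Pang \cite{LP95}. We need to know that at no boundary point does the Green function decay faster than at the sharpest vertices. We prove this by the reflection method of Alexandrov and Serrin \cite{Se71}.

Our second subject is the set of points at which a plurisubharmonic function cannot be touched from above by a $\mathcal C^2$ function. The viscosity method gives no direct information at these points. The problem of describing this \emph{upper non-contact set} goes back to \cite[Question 39]{DGZ16}. The following was obtained by adapting an argument of Trudinger.

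\begin{theorem}[\cite{DD}, Theorem 29]\label{old2}
The upper non-contact set of a plurisubharmonic function on a domain in $\C^n$ has Lebesgue measure zero.
\end{theorem}

Examples of Hausdorff dimension slightly above $2n-1$ are given in \cite{DD}, and the maximal dimension is left open. We show that the upper non-contact sets are precisely the $G_\delta$ sets of measure zero (Theorem \ref{contact}). Each of them is realized by a strictly convex function lying in $W^{2,p}_{loc}$ for every finite $p$.

This is a statement in the spirit of Zahorski's description \cite{Za46} of the non-differentiability sets of Lipschitz functions on the line. In one real variable it suffices to integrate twice a sum of characteristic functions of small open sets. Functions of $\re z_1$ built in this classical way already give dimension $2n$; a related construction appears in \cite{KS}. To prescribe an arbitrary set in several variables, one needs uniformly small convex functions whose Hessian is bounded everywhere and has a definite size on a given open set of small measure. These are second order analogues of the width functions of Alberti, Cs\"ornyei and Preiss \cite{ACP}. We obtain them from a real Monge-Amp\`ere equation whose right hand side depends on the gradient (Proposition \ref{width}).

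\section{Preliminaries}

\subsection{Conformal maps of Jordan domains}
We write $\D$ for the unit disc, $\T$ for the unit circle, $m$ for the normalized length on $\T$, and $\HH$ for the upper half-plane. Let $\Gamma$ be a Jordan curve, translated so that it surrounds $0$. Let $f$ map $\D$ conformally onto the interior of $\Gamma$, fixing $0$, and let $f^*$ map the exterior of $\T$ conformally onto the exterior of $\Gamma$, fixing $\infty$. Both maps extend homeomorphically to $\T$. We write $f\in Lip(p)$ if $f$ is H\"older continuous with exponent $p$ on $\T$.

\begin{definition}
For a continuous function $g$ on $\T$ put
$$\cD(g)=\sup_{\xi\in\T}\int_\T\frac{|g(\zeta)-g(\xi)|^2}{|\zeta-\xi|^2}\,dm(\zeta).$$
\end{definition}

The integral is the local Dirichlet integral of Richter and Sundberg \cite{RS91}. Clearly $\cD(g)<\infty$ if $g\in Lip(p)$ for some $p>1/2$. On the other hand $\cD(g)=\infty$ if $|g(\zeta)-g(\xi)|\geq c_1|\zeta-\xi|^{1/2}$ near some $\xi$, with $c_1>0$.

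\begin{theorem}[Jones and Makarov \cite{JM95}]\label{JM}
There is an absolute constant $c_0>0$ such that $f\in Lip(p)$ implies that $\Gamma$ has Hausdorff dimension at most $2-c_0p$.
\end{theorem}

If $\Gamma$ is a quasicircle, then $f$ extends to a quasiconformal, hence quasisymmetric, map of the plane (see \cite{AIM}). Thus there is a constant $H$ such that, for $w\in\overline\D$ and $\zeta,\xi\in\T$,
\begin{equation}\label{qs}
|f(w)-f(\xi)|\le|f(\zeta)-f(\xi)|\quad\Longrightarrow\quad|w-\xi|\le H|\zeta-\xi|.
\end{equation}
The same holds for $f^*$, with $|w|\ge1$.

\subsection{Koch curves}\label{kochprelim}
Fix $0<\theta<\pi/4$ and put
$$\lambda=\frac1{2\cos\theta},\qquad\Lambda=\lambda^{-2},\qquad a=\lambda e^{i\theta},\qquad S_0(z)=a\bar z,\qquad S_1(z)=a+\bar a\bar z.$$
Let $T$ be the closed triangle with vertices $0,1,a$. The triangles $S_0T$ and $S_1T$ lie in $T$ and meet only at $a$. The Koch curve $\Gamma_\theta\subset T$ is the nonempty compact set with $\Gamma_\theta=S_0\Gamma_\theta\cup S_1\Gamma_\theta$. It is an arc from $0$ to $1$ with a bi-H\"older parametrization, and its dimension is $\log2/\log(2\cos\theta)$ (see \cite{Po93}, \cite{DD}). The classical curve has $\theta=\pi/6$.

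As in \cite{DD}, the closed curve $\Pi_\theta$ is obtained by replacing each side of a regular polygon with many sides by a copy of $\Gamma_\theta$. We take at least $2\pi/\theta$ sides. The copies may point all outwards or all inwards. They lie in triangles which meet only at the vertices of the polygon, at positive angles, so $\Pi_\theta$ is a quasicircle. Near each vertex of the polygon, both complementary domains contain a sector of opening $\pi-3\theta$.

We shall use the reflections
$$\sigma(z)=1-\bar z,\qquad\tau(z)=e^{i(\pi-2\theta)}\bar z.$$
Direct computation gives $S_1=\sigma S_0\sigma=S_0\sigma\tau$, $\sigma\tau(z)=1+e^{2i\theta}z$ and $S_0^2(z)=z/\Lambda$. Hence $\sigma\Gamma_\theta=\Gamma_\theta$ and
\begin{equation}\label{double}
\Gamma_\theta':=S_0^{-1}\Gamma_\theta=\Gamma_\theta\cup\sigma\tau\Gamma_\theta=\sigma(\Gamma_\theta\cup\tau\Gamma_\theta).
\end{equation}
The increasing union $\cA=\bigcup_{k\ge0}S_0^{-k}\Gamma_\theta$ lies in the sector $\{0\le\arg z\le\theta\}$. Iterating the identity $\Gamma_\theta\cap S_0T=S_0\Gamma_\theta$ we get
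\begin{equation}\label{trace}
\cA\cap S_0^{-k}T=S_0^{-k}\Gamma_\theta .
\end{equation}
So $\cA$ is a simple arc from $0$ to $\infty$. Let $W_\theta$ be the domain bounded by $\cA\cup\tau\cA$ for which
\begin{equation}\label{sectors}
\{\theta<\arg z<\pi-3\theta\}\subset W_\theta\subset\{0<\arg z<\pi-2\theta\}.
\end{equation}
It satisfies $\Lambda W_\theta=\tau W_\theta=W_\theta$.

For small $\varepsilon>0$ the arc $\cA$ cuts the sector $\{-\varepsilon<\arg z<\theta+\varepsilon\}$ into two parts, one of which is the intersection of the sector with $W_\theta$. The map $S_0$ preserves $\cA$ and the sector, and it swaps the edges of the sector. Therefore \emph{$S_0$ interchanges the two sides of $\cA$}.

\subsection{Notions from potential theory}
\begin{definition}
A compact set $K\subset\C$ is a minimum set of a strictly subharmonic function, or briefly a minimum set, if $K=u^{-1}(0)$ for a subharmonic function $u\ge0$ on a neighborhood of $K$ whose distributional Laplacian is bounded below by a positive constant.
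\end{definition}

\begin{definition}
A wedge is a domain $W\subset\C$ which is bounded by a Jordan curve through $0$ and $\infty$, contains an open sector with vertex $0$, and satisfies $\Lambda W=W$.
\end{definition}

Let $F$ map a wedge $W$ conformally onto $\HH$, fixing $0$ and $\infty$. It conjugates $z\mapsto\Lambda z$ to a dilation of $\HH$, so
$$F(\Lambda z)=\Lambda^{\alpha}F(z)$$
for a number $\alpha=\alpha(W)>0$. In particular $|F(z)|$ is comparable to $|z|^\alpha$ on $\overline W$. We put $h_W=\im F$ in $W$ and $h_W=0$ elsewhere, and we write $\alpha(\theta)=\alpha(W_\theta)$. The next proposition is the usual length--area argument.

\begin{proposition}\label{bounds}
If a wedge $W$ contains a sector of opening $\psi$ with vertex $0$, then $\alpha(W)\le\pi/\psi$. Moreover
\begin{equation}\label{alphabounds}
\frac{\pi}{\pi-3\theta}<\alpha(\theta)<\frac{\pi}{\pi-4\theta}.
\end{equation}
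\end{proposition}
\begin{proof}
Let $\ell=\log\Lambda$ and $\beta=\pi/\alpha(W)$. The function $G(\zeta)=\alpha^{-1}\log F(e^\zeta)$ maps $\log W$ conformally onto the strip $\{0<\im\zeta<\beta\}$, and $G(\zeta+\ell)=G(\zeta)+\ell$. The integral of $|G'|^2$ over one period of $\log W$ is therefore $\beta\ell$. On every horizontal line contained in $\log W$, the Cauchy--Schwarz inequality gives $\int_0^\ell|G'|^2dx\ge\ell$. Hence $\beta\ge\psi$, and the inequality is strict unless $W$ is a sector.

The same argument for $G^{-1}$ shows that one period of $\log W$ has area at least $\beta\ell$. Equality forces $(G^{-1})'\equiv1$, and then $W$ is a sector. Now take $W=W_\theta$, which is not a sector. In logarithmic coordinates $S_0$ is an isometry, and it maps $W_\theta\cap\{0<\arg z<\theta\}$ onto a disjoint subset of $\{0<\arg z<\theta\}$. So this part of $W_\theta$ contributes at most $\theta\ell/2$ to the area of a period, and so does its image under $\tau$. The total area is at most $(\pi-4\theta)\ell+\theta\ell$. Thus $\pi-4\theta<\beta<\pi-3\theta$.
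\end{proof}

\subsection{Viscosity notions and the real Monge-Amp\`ere equation}
Plurisubharmonic functions are assumed not to be identically $-\infty$. We denote the Lebesgue measure of $V\subset\R^d$ by $|V|$, and that of the unit ball by $\omega_d$.

\begin{definition}
A differential test from above for $u$ at $x$ is a $\mathcal C^2$ function $q$, defined near $x$, such that $q\geq u$ and $q(x)=u(x)$. The upper non-contact set $N(u)$ consists of the points at which there is no such test. Its complement is the upper contact set.
\end{definition}

We need a special case of a classical existence theorem.

\begin{theorem}[Caffarelli, Nirenberg and Spruck \cite{CNS84}, Section 7]\label{CNS}
Let $B\subset\R^d$ be a ball, $d\ge2$, and let $\psi$ be a smooth positive function on $\overline B\times\R^d$. Suppose that some smooth convex function $\underline\phi$ on $\overline B$ vanishes on $\partial B$ and satisfies $\det D^2\underline\phi\ge\psi(y,\nabla\underline\phi)$. Then the problem
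$$\det D^2\phi=\psi(y,\nabla\phi)\ \text{ in }B,\qquad\phi=0\ \text{ on }\partial B$$
has a strictly convex solution $\phi\in\mathcal C^\infty(\overline B)$.
\end{theorem}

\section{Results}

\subsection{Jordan curves in $\C$}
Let $P(z,\zeta)=(1-|z|^2)/|\zeta-z|^2$. For $g$ holomorphic in $\D$ and continuous on $\overline\D$ put
$$Q_g(z)=\int_\T|g(\zeta)|^2P(z,\zeta)\,dm(\zeta)-|g(z)|^2=\int_\T|g(\zeta)-g(z)|^2P(z,\zeta)\,dm(\zeta).$$
This function is nonnegative and tends to $0$ at $\T$. Up to a constant factor, $Q_f\circ f^{-1}$ is the torsion function of the interior of $\Gamma$.

\begin{proposition}\label{Q}
We have $\sup_{z\in\D}Q_g(z)/(1-|z|^2)=\cD(g)$. If this number is finite, then $g\in Lip(1/2)$.
\end{proposition}
\begin{proof}
Put $g_\zeta(z)=(g(\zeta)-g(z))/(\zeta-z)$, so that
$$\frac{Q_g(z)}{1-|z|^2}=\int_\T|g_\zeta(z)|^2dm(\zeta).$$
Letting $z\to\xi\in\T$, we see from Fatou's lemma that the supremum is at least $\cD(g)$.

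Suppose that $\cD(g)<\infty$. Each $g_\zeta$ belongs to the Hardy space $H^{1/2}$ and has square integrable boundary values. By Smirnov's theorem $g_\zeta\in H^2$, and so
$$|g_\zeta(z)|^2\le\int_\T|g_\zeta(\xi)|^2P(z,\xi)\,dm(\xi).$$
Integration in $\zeta$ gives the opposite inequality.

Finally, let $\chi$ be an automorphism of $\D$ with $\chi(0)=z$. Then $Q_g(z)=\|g\circ\chi-g(z)\|^2_{H^2}\ge(1-|z|^2)^2|g'(z)|^2$. Hence $|g'(z)|^2\le\cD(g)/(1-|z|^2)$, and $g\in Lip(1/2)$ by the Hardy--Littlewood theorem.
\end{proof}

\begin{theorem}\label{criterion}
A Jordan curve $\Gamma$ is a minimum set if and only if $\cD(f)$ and $\cD(f^*)$ are finite. In that case the strictly subharmonic function can be defined on $\C\setminus\{0\}$.
\end{theorem}
\begin{proof}
The map $f_*(z)=1/f^*(1/z)$ is the interior Riemann map of the inverted curve $1/\Gamma$. Inversion is bi-Lipschitz on $\Gamma$, so $\cD(f_*)$ is finite exactly when $\cD(f^*)$ is.

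Suppose that $\Gamma=u^{-1}(0)$, where $u\ge0$ and $\Delta u\ge4$ near $\Gamma$. The function $v=u\circ f+Q_f$ is the sum of $(u-|\cdot|^2)\circ f$ and a harmonic function. It is therefore subharmonic near $\{\rho\le|z|<1\}$ for some $\rho<1$. It is bounded above on $\{|z|=\rho\}$, and it tends to $0$ at $\T$ because $u$ is upper semicontinuous. The maximum principle gives a constant $M$ with
$$Q_f(z)\le v(z)\le M\log\frac1{|z|},\qquad\rho\le|z|<1.$$
By Proposition \ref{Q}, $\cD(f)<\infty$. The function $u(1/w)$ shows that $1/\Gamma$ is a minimum set too, so $\cD(f_*)<\infty$.

Conversely, take $M>2\max\{\cD(f),\cD(f_*)\}$ and define
$$u(w)=\begin{cases}
M\log\frac1{|z|}-Q_f(z),\quad z=f^{-1}(w),&\text{for $w\ne0$ inside }\Gamma,\\
0&\text{for }w\in\Gamma,\\
M\log\frac1{|z|}-Q_{f_*}(z),\quad z=f_*^{-1}(1/w),&\text{for $w$ outside }\Gamma.
\end{cases}$$
This function is continuous. It is positive off $\Gamma$ by Proposition \ref{Q}, since $1-|z|^2\le2\log(1/|z|)$. Up to harmonic terms it equals $|w|^2$ inside $\Gamma$ and $|w|^{-2}$ outside, so its Laplacian there is $4$ and $4|w|^{-4}$ respectively. At points of $\Gamma$ the sub-mean value inequality is trivial. Thus $u$ is subharmonic in $\C\setminus\{0\}$.

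By Proposition \ref{Q} and Theorem \ref{JM}, $\Gamma$ has zero area. Hence $\Delta u\ge4\min\{1,|w|^{-4}\}$ in the sense of distributions. Adding $\max\{|w|^2-R^2,0\}$ with large $R$ makes the lower bound uniform and does not change the zero set.
\end{proof}

We now estimate the Riemann maps directly from a parametrization. Let $\varphi:\R\to\Gamma$ be onto, $1$-periodic and injective on $[0,1)$. We require \eqref{biholder} only for $|t-s|\le\delta$, with some $\delta>0$. For $0<p<1$ put
$$k_p(x)=\frac{2\cos(\pi p/2)}{\pi}\,\frac{x^{-p}}{|x^2-1|},\qquad\Psi(p,\gamma)=\int_0^\infty|x^{p/\gamma}-1|^\gamma\,k_p(x)\,dx.$$

\begin{theorem}\label{holder}
Let $c=2^{1-\gamma}B/A$. If $c\,\Psi(p,\gamma)<1$, then $f,f^*\in Lip(p)$. Moreover $\Psi(p,1)=\sin(\pi p/2)$.
\end{theorem}
\begin{proof}
Fix $\xi\in\T$. The constants below do not depend on $\xi$. On $\overline\HH$ let
$$g(z)=f\Big(\xi\,\frac{i-z}{i+z}\Big)\qquad\text{or}\qquad g(z)=f^*\Big(\xi\,\frac{i+z}{i-z}\Big).$$
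In the second case $g$ has a simple pole at $i$. For $r>0$ we apply the residue theorem in $\HH$ to $g(rz)z^{-p}/(z^2-1)$, indenting the contour at $0$ and $\pm1$. This gives
\begin{equation}\label{residue}
\mathrm{p.v.}\!\int_0^\infty\frac{g(rx)+e^{-i\pi p}g(-rx)}{x^p(x^2-1)}\,dx=\frac{\pi i}2\big(g(r)-e^{-i\pi p}g(-r)\big)+O(r^{1+p}),
\end{equation}
where the last term comes from the pole at $i/r$, if there is one. The same computation with $g\equiv1$ gives
\begin{equation}\label{tan}
\mathrm{p.v.}\!\int_0^\infty\frac{dx}{x^p(x^2-1)}=-\frac\pi2\tan\frac{\pi p}2 ,
\end{equation}
also for $p=0$. Thus $\int_0^\infty(1-x^{-p})(x^2-1)^{-1}dx=\frac\pi2\tan\frac{\pi p}2$, which is the formula for $\Psi(p,1)$.

Multiply \eqref{tan} by $g(r)+e^{-i\pi p}g(-r)$ and subtract the result from \eqref{residue}. The right hand side becomes
$$\frac{\pi i\,e^{-i\pi p/2}}{2\cos(\pi p/2)}\big(g(r)-g(-r)\big)+O(r^{1+p}).$$
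Consequently
\begin{equation}\label{chord}
|g(r)-g(-r)|\le\int_0^\infty\big(|g(rx)-g(r)|+|g(-rx)-g(-r)|\big)k_p(x)\,dx+Cr^{1+p}.
\end{equation}

On the real line write $g=\varphi\circ s$ with $s$ continuous and monotone, and let $t(r)=|s(r)-s(-r)|$. The function $t$ is increasing, $t\le1$, and
$$|s(rx)-s(r)|+|s(-rx)-s(-r)|=|t(rx)-t(r)|.$$
By uniform continuity there is $r_0\in(0,1)$, independent of $\xi$, with $t(2r_0)\le\delta$.

Let $r\le r_0$. The left side of \eqref{chord} is at least $At(r)^\gamma$. For $x\le2r_0/r$ the bracket under the integral is at most $2^{1-\gamma}B|t(rx)-t(r)|^\gamma$, by \eqref{biholder} and concavity. For $x>2r_0/r$ the bracket is at most twice the diameter of $\Gamma$, so this range contributes $O(r^{1+p})$. Hence
\begin{equation}\label{tineq}
t(r)^\gamma\le c\int_0^\infty|t(rx)-t(r)|^\gamma k_p(x)\,dx+C\min\{r,1\}^{1+p}.
\end{equation}
After enlarging $C$, this holds for all $r>0$.

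Put $\kappa=p/\gamma$, $d\nu=\kappa r^{-\kappa-1}dr$ and $J(\varepsilon)=\int_\varepsilon^\infty t\,d\nu<\infty$. Since $t$ increases and $J$ decreases,
$$\int_\varepsilon^\infty|t(rx)-t(r)|\,d\nu(r)=\begin{cases}x^\kappa J(\varepsilon x)-J(\varepsilon)\le(x^\kappa-1)J(\varepsilon),&x\ge1,\\ J(\varepsilon)-x^\kappa J(\varepsilon x)\le(1-x^\kappa)J(\varepsilon),&x\le1.\end{cases}$$
Take the norm of $L^{1/\gamma}((\varepsilon,\infty),\nu)$ on both sides of \eqref{tineq}. Minkowski's integral inequality yields
$$J(\varepsilon)^\gamma\le c\,\Psi(p,\gamma)J(\varepsilon)^\gamma+C',$$
with $C'$ independent of $\varepsilon$. So $J$ is bounded. As $t(r)\le r^\kappa J(r)$, we obtain $|g(\pm r)-g(0)|\le Bt(r)^\gamma\le C''r^p$ for $r\le r_0$. Since $\xi$ was arbitrary, the proof is complete.
\end{proof}

\begin{corollary}\label{sqrt2}
A Jordan curve with a parametrization satisfying \eqref{biholder} is a minimum set whenever
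$$\frac{2^{1-\gamma}B}{A}<\sqrt2\,\gamma^{1+\gamma}.$$
For $\gamma=1$ the conclusion may fail in the case of equality.
\end{corollary}
\begin{proof}
Substitute $x=w^2$, and then $w\mapsto1/w$ on $(1,\infty)$. Using $1-w^{1/\gamma}\le(1-w)/\gamma$ we get
$$\Psi(\tfrac12,\gamma)=\frac{2\sqrt2}\pi\int_0^1\frac{(1-w^{1/\gamma})^\gamma}{(1-w)(1+w^2)}\,dw\le\frac{2\sqrt2}{\pi\gamma^{\gamma}}\int_0^1\frac{(1-w)^{\gamma-1}}{1+w^2}\,dw.$$
The last integrand is the product of a nondecreasing and a decreasing function. By Chebyshev's inequality its integral is at most $\frac1\gamma\cdot\frac\pi4$. Thus $\Psi(\frac12,\gamma)\le(\sqrt2\,\gamma^{1+\gamma})^{-1}$. By continuity $c\,\Psi(p,\gamma)<1$ for some $p>1/2$, and Theorems \ref{holder} and \ref{criterion} apply.

The boundary of a square, parametrized with constant speed, has $\gamma=1$ and $B/A=\sqrt2$ for small $\delta$. If $f(\xi)$ is a corner, then $|f(\zeta)-f(\xi)|$ is comparable to $|\zeta-\xi|^{1/2}$, so $\cD(f)=\infty$.
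\end{proof}

\begin{remark}
Since $B\ge A$, the hypothesis of Theorem \ref{old1} forces $\gamma>0.912$, and then $\sqrt2\,\gamma^{1+\gamma}>1.17$. So Corollary \ref{sqrt2} contains Theorem \ref{old1}. For $\gamma=1$, Theorem \ref{holder} gives every exponent $p<\frac2\pi\arcsin(1/c)$, and curves with a single corner show that this bound cannot be raised. We do not claim sharpness for $\gamma<1$.
\end{remark}

For Koch curves, symmetry gives much more than the constants of a parametrization do. For a wedge $W$ put
$$M_W(z,\rho)=\max_{|w-z|\le\rho}h_W(w).$$
By homogeneity $M_W(0,\rho)$ is comparable to $\rho^{\alpha(W)}$. The key fact is that on $\partial W_\theta$ this quantity is smallest at the vertex.

\begin{proposition}\label{vertex}
If $\theta\le\pi/6$, then $M_{W_\theta}(z,\rho)\ge M_{W_\theta}(0,\rho)$ for all $z\in\partial W_\theta$ and $\rho>0$.
\end{proposition}
\begin{proof}
Write $W$, $h$, $M$ for $W_\theta$, $h_{W_\theta}$, $M_{W_\theta}$. We first show that
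\begin{equation}\label{reflect}
h(\sigma z)\le h(z)\qquad\text{for }\re z\ge1/2.
\end{equation}
Let $U=\sigma W\cap\{\re z>1/2\}$. Outside $U$ the inequality is trivial.

We claim that $U$ does not meet $\partial W$. The arc $\tau\cA$ lies in $\{\pi-3\theta\le\arg z\le\pi-2\theta\}$, hence in $\{\re z\le0\}$, so it misses $U$. Suppose that $z\in\cA\cap\sigma W$. Then $0\le\arg z\le\theta$, and $2\theta<\arg(z-1)<\pi$ by \eqref{sectors}. So $z$ lies in the triangle with vertices $0$, $1$, $1+e^{2i\theta}$, which is $S_0^{-1}T$. By \eqref{trace} and \eqref{double}, $z\in\Gamma_\theta'\subset\sigma(\partial W)$. This contradicts $z\in\sigma W$ and proves the claim.

It follows that $v=h\circ\sigma-h$ is harmonic in $U$. It is nonpositive on $\partial U$, so $\max\{v,0\}$, extended by zero outside $U$, is subharmonic in $\C$. This function is $O(|z|^{\alpha(\theta)})$ at infinity. It vanishes outside the sector of opening $\pi/2-2\theta$ bounded by the lines $\{\re z=1/2\}$ and $1+e^{2i\theta}\R$. By \eqref{alphabounds} we have $\alpha(\theta)<\pi/(\pi/2-2\theta)$. The Phragm\'en--Lindel\"of principle now gives \eqref{reflect}.

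Next,
\begin{equation}\label{reflectM}
M(\sigma z,\rho)\le M(z,\rho)\qquad\text{for }\re z\ge1/2.
\end{equation}
Indeed, let $|w-\sigma z|\le\rho$. If $\re w\ge1/2$, then $|w-z|\le\rho$. Otherwise $h(w)\le h(\sigma w)$ by \eqref{reflect}, and $|\sigma w-z|\le\rho$.

Fix $R>0$. Among the points which minimize the continuous function $M(\cdot,\rho)$ on $\partial W\cap\{|z|\le R\}$, choose a point $z_0$ of least modulus. It is enough to show that $z_0=0$. Suppose not. Since $h\circ\tau=h$, we may assume that $z_0\in\cA$. After scaling $z_0$, $\rho$ and $R$ by a power of $\Lambda$, we may assume that
$$z_0\in\Gamma'_\theta\setminus\Lambda^{-1}\Gamma'_\theta=\Gamma'_\theta\setminus S_0\Gamma_\theta\subset(S_1T\setminus\{a\})\cup(1+e^{2i\theta}T).$$
The triangle $S_1T$ has vertices $a$, $1$, $1-\lambda^2$, and $1+e^{2i\theta}T\subset\{\re z\ge1\}$. Hence $\re z_0>1/2$, and so $|\sigma z_0|<|z_0|$. But $\sigma z_0\in\partial W$ by \eqref{double}, and \eqref{reflectM} contradicts the choice of $z_0$.
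\end{proof}

\begin{theorem}\label{koch}
For $\theta\le\pi/6$, the optimal H\"older exponent of each of the two Riemann maps of $\Pi_\theta$ is $1/\alpha(\theta)$. For every $\theta\in(0,\pi/4)$, the curve $\Pi_\theta$ is a minimum set if and only if $\alpha(\theta)<2$. In particular it is a minimum set for $\theta\le\pi/8$, and it is not one for $\theta\ge\pi/6$.
\end{theorem}
\begin{proof}
Write $\alpha=\alpha(\theta)$. Let $D$ be either of the two domains bounded by $\Pi_\theta$, and let $g\in\{f,f^*\}$ be its Riemann map.

By \eqref{double}, $\Gamma_\theta=S_0\sigma(\Gamma_\theta\cup\tau\Gamma_\theta)$. So near $a$ one side of $\Gamma_\theta$ is similar to $W_\theta$ near $0$. Since $S_0$ interchanges the sides, the same holds for the other side near $S_0(a)$. Thus, after a similarity, $D$ coincides with $W_\theta$ near a boundary point $g(\xi)=0$. By the Schwarz reflection principle $F\circ g$ extends conformally across $\T$ near $\xi$. Therefore
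\begin{equation}\label{tip}
|g(\zeta)-g(\xi)|\ \text{ is comparable to }\ |\zeta-\xi|^{1/\alpha}\ \text{ for $\zeta$ near }\xi.
\end{equation}
This shows that no exponent above $1/\alpha$ is possible, and that $\cD(g)=\infty$ if $\alpha\ge2$.

Assume now that $\theta\le\pi/6$. Call a finite boundary point $z_0$ of a Jordan domain $G$ on the sphere \emph{good} if, for every function $v$ which is positive and harmonic in the part of $G$ near $z_0$, there is $c_1>0$ such that
\begin{equation}\label{good}
\sup\{v(w):\ w\in G,\ |w-z|\le\rho\}\ge c_1\rho^\alpha
\end{equation}
for all $z\in\partial G$ near $z_0$ and all small $\rho$. This property is local and invariant under similarities. It suffices to check it for $v=\im\Phi$, where $\Phi:G\to\HH$ is conformal and $\Phi(z_0)=0$. The reason is that a positive harmonic function in an upper half-disc dominates a positive multiple of $\im z$ in a smaller half-disc.

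By Proposition \ref{vertex}, all finite boundary points of $W_\theta$ are good. Since $S_0$ interchanges the sides of $\cA$, every point of $\cA\setminus\{0\}$ is good from either side. So all points of $\partial D$ are good, except perhaps the vertices of the polygon.

Place such a vertex at $0$. Near it $D$ coincides with a wedge $W'$ bounded by two copies of $\cA$ and containing a sector of opening $\pi-3\theta$. By Proposition \ref{bounds}, $\alpha':=\alpha(W')\le\alpha$. The points of $\partial W'\setminus\{0\}$ are good. By compactness and monotonicity in $\rho$, we have $M_{W'}(z,\rho)\ge c_1\rho^\alpha$ for $z\in\partial W'$, $1\le|z|\le\Lambda$ and $\rho\le2\Lambda$. Now let $z\in\partial W'$, $|z|\le1$ and $0<\rho\le1$. If $\rho\le2|z|$, choose $R=\Lambda^{-k}\le1$ with $R\le|z|\le\Lambda R$. Then
$$M_{W'}(z,\rho)=R^{\alpha'}M_{W'}(z/R,\rho/R)\ge c_1R^{\alpha'-\alpha}\rho^\alpha\ge c_1\rho^\alpha.$$
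If $\rho>2|z|$, then $M_{W'}(z,\rho)\ge M_{W'}(0,\rho/2)\ge c_2\rho^{\alpha'}\ge c_2\rho^\alpha$. So the vertices of the polygon are good as well.

By compactness, \eqref{good} holds uniformly on $\partial D$ for the Green function $v=\big|\log|g^{-1}|\big|$. Let $\zeta,\xi\in\T$ be distinct and close to each other, and put $\rho=|g(\zeta)-g(\xi)|$. There is a point $w$ with $|g(w)-g(\xi)|\le\rho$ and $\big|\log|w|\big|\ge c_1\rho^\alpha/2$. It lies close to $\T$, so \eqref{qs} gives
$$c_1\rho^\alpha/2\le\big|\log|w|\big|\le2|w-\xi|\le2H|\zeta-\xi|.$$
Thus $g\in Lip(1/\alpha)$.

If $\alpha<2$, then $\theta<\pi/6$ by \eqref{alphabounds}, and therefore $\cD(g)<\infty$. Together with \eqref{tip} and Theorem \ref{criterion}, this proves the equivalence. The last assertion follows from the strict inequalities \eqref{alphabounds}.
\end{proof}

\begin{remark}\label{tenninths}
The quasicircle $\Pi_{\pi/8}$ is a minimum set of dimension $1.128\ldots>10/9$. This contradicts Proposition 23 of \cite{DD}. The argument given there treats a sufficient condition, namely the existence of $K$-quasiconformal extensions with $K<2$, as a necessary one. A universal bound below $2$ does hold: by Theorem \ref{criterion}, Proposition \ref{Q} and Theorem \ref{JM}, a Jordan curve which is a minimum set has dimension at most $2-c_0/2$.
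\end{remark}

\begin{remark}
The axis of $\tau$ is a hyperbolic geodesic of $W_\theta$, so $\alpha(\theta)\log\Lambda$ is the hyperbolic distance between $z$ and $\Lambda z$ for $z$ on that axis. By the Carath\'eodory kernel theorem $\alpha$ is continuous in $\theta$. Hence $\Pi_\theta$ remains a minimum set for $\theta$ slightly above $\pi/8$. We have not proved that $\alpha$ is monotone, and so we do not claim that $\alpha(\theta)=2$ has only one solution in $(\pi/8,\pi/6)$.
\end{remark}

\subsection{Upper contact sets of plurisubharmonic functions}
We work in $\R^d$, $d\ge2$. Inequalities for second derivatives of $\mathcal C^{1,1}$ functions are understood almost everywhere. The construction rests on the following statement, in which nothing is assumed about the shape of $V$.

\begin{proposition}\label{width}
Let $B\subset\R^d$ be an open ball of radius $R$, and let $V\subset B$ be open. There is $w\in\mathcal C^{1,1}(B)$ such that
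$$0\le D^2w\le I\ \text{ in }B,\qquad\Delta w\ge\tfrac12\ \text{ in }V,\qquad\sup_B|w|\le2R\,(|V|/\omega_d)^{1/d}.$$
\end{proposition}
\begin{proof}
We may assume that $B$ is centered at $0$. Take $\eta\in\mathcal C_0^\infty(V)$ with $0\le\eta\le1$, and $0<\delta<1$. By Theorem \ref{CNS}, with the subsolution $|y|^2-R^2$, there is a smooth convex solution of
\begin{equation}\label{MA}
\det D^2\phi(y)=\eta\big(y+\nabla\phi(y)\big)+\delta\ \text{ in }B,\qquad\phi=0\ \text{ on }\partial B.
\end{equation}
The map $X(y)=y+\nabla\phi(y)$ is the gradient of a strictly convex function, so it is injective. Also $\det DX\ge1$. Hence
$$|\nabla\phi(B)|=\int_B\det D^2\phi\le\int_B(\eta\circ X)\det DX+\delta|B|\le|V|+\delta|B|.$$
We now use Alexandrov's argument. Let $\mu=-\min\phi$. If $|p|<\mu/(2R)$, then $\phi(y)-\langle p,y\rangle$ attains its minimum over $\overline B$ in the interior, so $p\in\nabla\phi(B)$. Therefore
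\begin{equation}\label{small}
\omega_d\Big(\frac\mu{2R}\Big)^d\le|V|+\delta|B|.
\end{equation}

Consider the Moreau envelope
$$w(x)=\min_{y\in\overline B}\Big(\phi(y)+\frac12|x-y|^2\Big),\qquad x\in B.$$
Clearly $-\mu\le w(x)\le\phi(x)<0$. Since $\phi=0$ on $\partial B$, the minimum is attained at an interior point $y$, and there $X(y)=x$. Thus $w$ is smooth, $\nabla w(x)=x-X^{-1}(x)$, and
$$D^2w(x)=I-\big(I+D^2\phi(y)\big)^{-1}.$$
The eigenvalues of this matrix are $t/(1+t)$, where $t$ runs over the eigenvalues of $D^2\phi(y)$. So $0\le D^2w\le I$. If $\eta(x)=1$, then $\det D^2\phi(y)>1$ by \eqref{MA}. Some $t$ then exceeds $1$, and $\Delta w(x)\ge1/2$.

Finally, let $\delta\to0$ and let the sets $\{\eta=1\}$ exhaust $V$. The resulting functions $w$ are convex and uniformly bounded, so a subsequence converges locally uniformly. The inequalities for $D^2w$ and $\Delta w$ pass to the limit in the sense of distributions, and \eqref{small} gives the uniform bound.
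\end{proof}

Since these functions are as small as we please, they can be glued with almost no loss of convexity.

\begin{proposition}\label{glue}
Let $N\subset U\subsetneq\R^d$, where $U$ is open and $|N|=0$, and let $0<\varepsilon<1$. There is $v\in\mathcal C^{1,1}(\R^d)$ such that
\begin{enumerate}
\item[(a)] $|v(x)|\le\varepsilon\min\{1,\dist(x,\R^d\setminus U)^2\}$ for all $x$;
\item[(b)] $-\varepsilon I\le D^2v\le2I$, and $D^2v=0$ almost everywhere outside $U$;
\item[(c)] $\Delta v\ge\frac12-d\varepsilon$ in a neighborhood of $N$.
\end{enumerate}
\end{proposition}
\begin{proof}
Take a locally finite smooth partition of unity $(\chi_j)_{j\ge1}$ on $U$ such that the support $K_j$ of $\chi_j$ is a compact subset of an open ball $B_j\subset U$. Choose open sets $V_j$ with $N\cap B_j\subset V_j\subset B_j$, and let $w_j$ be given by Proposition \ref{width}. By convexity,
$$\sup_{K_j}|\nabla w_j|\le\frac{2\sup_{B_j}|w_j|}{\dist(K_j,\partial B_j)}.$$
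So $w_j$ and $\nabla w_j$ tend to zero uniformly on $K_j$ as $|V_j|\to0$. Since $|N|=0$, we can choose $V_j$ so that
$$|\chi_jw_j|\le2^{-j}\varepsilon\min\{1,\dist(\cdot,\R^d\setminus U)^2\},\qquad\|D^2(\chi_jw_j)-\chi_jD^2w_j\|\le2^{-j}\varepsilon,$$
where $\|\cdot\|$ is the operator norm.

The series $v=\sum_j\chi_jw_j$ converges uniformly on $\R^d$ and satisfies (a). The Hessians of its partial sums lie between $-\varepsilon I$ and $(1+\varepsilon)I$, so the same is true of $v$. By (a), the Lipschitz map $\nabla v$ vanishes outside $U$, and hence so does $D^2v$ almost everywhere. This proves (b).

Let $x\in N$. Near $x$ only the finitely many terms with $x\in K_j$ are nonzero, and $x\in V_j$ for each of them. Thus $\Delta v\ge\sum_j\chi_j\Delta w_j-d\varepsilon\ge\frac12-d\varepsilon$ near $x$.
\end{proof}

\begin{theorem}\label{contact}
Let $\Omega\subset\C^n$ be a domain and let $N\subset\Omega$. Then $N=N(u)$ for some $u\in PSH(\Omega)$ if and only if $N$ is a $G_\delta$ set of Lebesgue measure zero. In that case $u$ can be chosen convex on all of $\C^n$, with $D^2u\ge I$ and $u\in W^{2,p}_{loc}$ for every $p<\infty$.
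\end{theorem}
\begin{proof}
We identify $\C^n$ with $\R^d$, $d=2n$.

Let $u\in PSH(\Omega)$. Then $|N(u)|=0$ by Theorem \ref{old2}. Let $E_k$ be the set of $x\in\Omega$ with $\dist(x,\partial\Omega)\ge1/k$ and $u(x)\ge-k$ for which there is a vector $b$, $|b|\le k$, such that
$$u(y)\le u(x)+\langle b,y-x\rangle+k|y-x|^2\qquad\text{whenever }|y-x|<1/k.$$
By Taylor's formula $\Omega\setminus N(u)=\bigcup_kE_k$. Suppose that $E_k\ni x_j\to x$. We may assume that the corresponding vectors $b_j$ converge. Since $\limsup u(x_j)\le u(x)$, all the defining inequalities pass to the limit. Thus $E_k$ is closed and $N(u)$ is a $G_\delta$ set.

Conversely, let $N$ be a $G_\delta$ set of measure zero. Write $N=\bigcap_{k\ge1}U_k$ with open sets $U_1\supset U_2\supset\cdots$ and $|U_k|\le2^{-k}$. Let $v_k$ be given by Proposition \ref{glue} for $U=U_k$ and $\varepsilon=2^{-k}$. The function $u_k=v_k+2^{-k-1}|x|^2$ is convex, and $\Delta u_k\ge1/2$ near $N$. Put
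$$u=|x|^2+\sum_{k\ge1}v_k=\frac12|x|^2+\sum_{k\ge1}u_k.$$
The series converge locally uniformly, and $D^2u\ge I$. In particular $u$ is strictly plurisubharmonic. By (b) we have $\|D^2v_k\|_{L^p}\le2\cdot2^{-k/p}$, so $u\in W^{2,p}_{loc}$ for every $p<\infty$.

Let $x\notin N$. There is $l$ such that $x\notin U_k$ for $k>l$. By (a),
$$\Big|\sum_{k>l}v_k(y)\Big|\le|y-x|^2\qquad\text{for all }y.$$
The rest of $u$ is a finite sum of $\mathcal C^{1,1}$ functions. Hence a paraboloid touches $u$ from above at $x$.

Let $x\in N$, and suppose that $q$ is a differential test from above at $x$. For every $l$ we have $\Delta u\ge l/2$ in some neighborhood of $x$. The mean of $u-u(x)$ over a small sphere of radius $r$ about $x$ is then at least $lr^2/(4d)$. The mean of $q-q(x)$ is $\Delta q(x)r^2/(2d)+o(r^2)$. So $\Delta q(x)\ge l/2$ for every $l$, which is impossible. Therefore $N(u)=N$.
\end{proof}

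\begin{corollary}
Every subset of $\Omega$ of measure zero is contained in the upper non-contact set of a strictly plurisubharmonic function which is of class $\mathcal C^{1,\beta}$ for all $\beta<1$. The non-contact set can be compact and of Hausdorff dimension $2n$. The contact set can be of the first Baire category.
\end{corollary}
\begin{proof}
Every null set lies in a null $G_\delta$ set. Compact sets are $G_\delta$, and $\Omega$ contains compact null sets of dimension $2n$ as well as dense null $G_\delta$ sets. Apply Theorem \ref{contact} and the Sobolev embedding theorem.
\end{proof}

\begin{remark}
The value $p=\infty$ cannot be allowed in Theorem \ref{contact}, because a $\mathcal C^{1,1}$ function has a test from above at every point. The theorem also shows that convex and plurisubharmonic functions on $\C^n$ have the same family of upper contact sets.
\end{remark}

\end{document}
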